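\documentclass[a4paper,11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\usepackage[abbrev]{amsrefs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathcal D}^{1,2}}

\begin{document}

\title{A short proof of the threshold theorem\\
for a H\'enon type equation with a forcing term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ishige and Katayama on positive solutions of
$-\Delta u=\alpha(x)u^p+\kappa\mu$ in $\R^N$,
where $N\ge 3$, $p>1$, $\kappa>0$, and $\mu$ is a nonnegative Radon measure.
The proof rests on one pointwise inequality for Newtonian potentials and one linear energy estimate.
It also shows that existence and uniqueness at the threshold value of $\kappa$ require
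no condition of Joseph--Lundgren type on $p$.
Under the condition of Ishige and Katayama, the minimal solutions are
comparable to the Newtonian potential of $\kappa\mu$, up to and including the threshold.
\end{abstract}

\section{Introduction}
The subject of this paper is the problem
\begin{equation}
\tag{$\mbox{P}_\kappa$}\label{eq:P}
\left\{
\begin{array}{ll}
-\Delta u=\alpha(x)u^p+\kappa\mu & \quad\mbox{in}\quad\R^N,\vspace{3pt}\\
u>0 & \quad\mbox{in}\quad\R^N,\vspace{3pt}\\
u(x)\to 0 & \quad\mbox{as}\quad|x|\to\infty.
\end{array}
\right.
\end{equation}
Throughout, $N\ge 3$, $p>1$, $\kappa>0$, the Radon measure $\mu\ge0$ is not zero,
and the coefficient $\alpha\in C(\R^N\setminus\{0\})$ is positive, with
\begin{equation}
\label{eq:1.1}
\alpha(x)=O(|x|^a)\quad\mbox{as $|x|\to 0$},\qquad
\alpha(x)=O(|x|^b)\quad\mbox{as $|x|\to\infty$},
\end{equation}
where $a>-2$ and $b\in\R$.
One asks for a number $\kappa^*\in(0,\infty)$ such that
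\begin{itemize}
\item[(A1)] for $0<\kappa<\kappa^*$, there is a minimal solution $u^\kappa$;
\item[(A2)] for $\kappa=\kappa^*$, there is exactly one solution $u^{\kappa^*}$;
\item[(A3)] for $\kappa>\kappa^*$, there is no solution.
\end{itemize}

Ishige and Katayama \cite{IK} obtained (A1) and (A3) under an integrability condition on the potential of $\mu$.
Their main result, \cite{IK}*{Theorem~1.2}, treats $p$ between two exponents of Joseph--Lundgren type.
It states that (A2) then holds too, and that $u^\kappa$ inherits the integrability of the potential
for every $\kappa\le\kappa^*$.
Their proof develops the method of Ishige, Okabe, and Sato \cite{IOS}.
It subtracts a high Picard iterate from $u^\kappa$, estimates the remainder by local energy estimates,
elliptic regularity theory, and the Kelvin transform,
and identifies the threshold through a linearized eigenvalue problem.
Katayama later studied boundary value problems on the half space \cite{K1} and on cones \cite{K2}.
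In \cite{K2} energy estimates with power weights take the place of the Kelvin transform,
while the eigenvalue problem and the regularity theory remain.
Our aim is to prove the theorem of \cite{IK} by a more direct argument, which also gives a stronger statement.
\medskip

We use the setting of \cite{IK}.
Let $\Gamma(x)=\gamma_N|x|^{2-N}$ be the Newtonian kernel, normalized by $-\Delta\Gamma=\delta_0$, and put
$$
g:=\Gamma*\mu,\qquad A(0,R):=\{x\in\R^N: R/2\le |x|<R\}.
$$
For $c,d\in\R$, let $\omega_{c,d}(R)$ equal $R^c$ if $0<R\le 1$ and $R^d$ if $R>1$.
For $1\le r\le\infty$, a measurable function $f$ belongs to $L^r_{c,d}$ if there is a constant $C$ with
$$
\|f\|_{L^r(A(0,R))}\le CR^{N/r}\omega_{c,d}(R)\quad\mbox{for all $R>0$}.
$$
Relations between functions are understood almost everywhere (a.e.).
As in \cite{IK}, problem~\eqref{eq:P}, including the condition at infinity, is interpreted as an integral equation.

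\begin{definition}
A measurable function $u$ with $0<u<\infty$ is a solution to \eqref{eq:P} if
$$
u=\Gamma*(\alpha u^p)+\kappa g,
$$
and a supersolution if this holds with $\ge$ in place of $=$.
A solution is minimal if it lies below every solution.
\end{definition}

The first theorem gives all three properties.

\begin{theorem}
\label{Theorem:1.1}
Suppose that $g\in L^r_{c,d}$, where $r\in[1,\infty]$ and
\begin{equation}
\label{eq:1.2}
r>\frac{N(p-1)}{2},\qquad c>-\frac{a+2}{p-1},\qquad d<-\frac{b+2}{p-1}.
\end{equation}
Then {\rm (A1)}, {\rm (A2)}, and {\rm (A3)} hold for some $\kappa^*\in(0,\infty)$.
Moreover, $u^\kappa\le 2\kappa g$ for all sufficiently small $\kappa>0$.
\end{theorem}

The second theorem bounds the minimal solutions.
Write $a_-:=\min\{a,0\}$ and
$$
D_\pm(\eta):=N-\eta-4\pm\sqrt{(\eta+2)(2N+\eta-2)}\quad\mbox{for $\eta>-2$}.
$$
The exponents of \cite{IK} are
$$
p_*(\eta):=
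\begin{cases}
1+\dfrac{2(\eta+2)}{D_+(\eta)} & \mbox{if $\eta>-2$},\\[6pt]
1 & \mbox{if $\eta\le-2$},
\end{cases}
\qquad
p^*(\eta):=
\begin{cases}
1+\dfrac{2(\eta+2)}{D_-(\eta)} & \mbox{if $N>10+4\eta$},\\[6pt]
\infty & \mbox{if $N\le 10+4\eta$},
\end{cases}
$$
the second being needed only for $\eta>-2$.

\begin{theorem}
\label{Theorem:1.2}
In the situation of Theorem~{\rm\ref{Theorem:1.1}}, suppose also that
\begin{equation}
\label{eq:1.3}
p_*(b)<p<p^*(a_-).
\end{equation}
Then there is a constant $C$ such that
\begin{equation}
\label{eq:1.4}
\kappa g\le u^\kappa\le C\kappa g\quad\mbox{for all $\kappa\in(0,\kappa^*]$}.
\end{equation}
In particular, $u^\kappa\in L^r_{c,d}$ for all $\kappa\in(0,\kappa^*]$.
\end{theorem}

These statements contain \cite{IK}*{Theorems~1.1 and 1.2}.
Indeed, the solutions in \cite{IK} are placed in $L^r_{c_*,d_*}$ with $c_*=\min\{c,0\}$ and $d_*=\max\{d,2-N\}$,
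and this space contains $L^r_{c,d}$.
(The exponent printed as $q$ in \cite{IK}*{Theorem~1.2} is $r$, as the proof there shows.)
Thus the number $\kappa_*:=\sup\{\kappa: u^\kappa\in L^r_{c_*,d_*}\}$ of \cite{IK} is positive by Theorem~\ref{Theorem:1.1},
and equals $\kappa^*$ under \eqref{eq:1.3}.
We do not use the further hypotheses $r>p$ and $p>(N+b)/(N-2)$ made there.
For the Lane--Emden equation we obtain the following form of \cite{IK}*{Corollaries~1.1 and 1.2}.

\begin{corollary}
\label{Corollary:1.1}
Let $\alpha\equiv 1$, $r\in[1,\infty]$, $r>N(p-1)/2$, and $\theta<-2/(p-1)$.
Suppose that $g\in L^r_{\rm loc}(\R^N)$ and $\|g\|_{L^r(A(0,R))}=O(R^{N/r+\theta})$ as $R\to\infty$.
Then the conclusions of Theorem~{\rm\ref{Theorem:1.1}} hold.
If $p_*(0)<p<p^*(0)$, so does \eqref{eq:1.4}.
\end{corollary}

We outline the proofs. Let $h(x):=(1+|x|^2)^{-(N-2)/2}$.
If $s$ is a Newtonian potential and $V\ge 0$ lies in $L^q(\R^N)$ for all $q$ near $N/2$, then
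\begin{equation}
\label{eq:1.5}
\Gamma*(Vs)\le\varepsilon s+C_\varepsilon h\quad\mbox{for every $\varepsilon>0$}
\end{equation}
(see Lemma~\ref{Lemma:2.2}). This inequality has three main uses.
First, it shows that a large multiple of $g$ is a supersolution for the parameter $\kappa^*+1$, up to an error $Ch$.
The mean of two distinct solutions at $\kappa^*$ is a supersolution with a surplus $\delta h$.
In a suitable convex combination the surplus cancels the error, and uniqueness follows.
Second, \eqref{eq:1.5} gives $u^{\kappa^*}\le C(g+z)$, where $z$ solves a linear equation with the smooth datum $h$.
A single energy estimate for $z$, with no cutoff functions, then shows that
$\alpha (u^{\kappa^*})^{p-1}$ is an admissible $V$ under \eqref{eq:1.3}.
Third, \eqref{eq:1.5} with $s=u^{\kappa^*}$ and $\varepsilon=1/2$ yields \eqref{eq:1.4} at once.
No bootstrap, elliptic regularity theorem, eigenvalue problem, or Kelvin transform is involved.

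Several ingredients have a history.
Inequality~\eqref{eq:1.5} is a form of the 3G argument for Green-tight potentials (see \cites{CZ,Z}).
The role of the condition $\Gamma*(\alpha g^p)\le Cg$ for small $\kappa$ is known from \cites{BC,KV},
and solvability at an extremal parameter without growth restrictions is familiar from \cites{BP,BCMR}.
Averaging two extremal solutions is the idea of Martel's uniqueness proof \cite{M}.
See also \cite{DK}*{Proposition~7.8} for uniqueness at the threshold in a subcritical nonlocal problem with measure data.
Testing the stability inequality with a power goes back to Crandall and Rabinowitz \cite{CR},
and is the source of the restriction on $p$ in \cites{IK,IOS} as it is here.
We use it in the linear form known from the theory of form-bounded potentials (see e.g.\ \cite{P}).
The simplification comes from the three uses of \eqref{eq:1.5} just described.
No result of these papers is assumed below.

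Section~2 contains the proof of \eqref{eq:1.5}, and Section~3 that of Theorem~\ref{Theorem:1.1}.
Section~4 treats stability and the linear equation.
Theorem~\ref{Theorem:1.2} and Corollary~\ref{Corollary:1.1} are proved in Section~5.

\section{Preliminary}
The letter $C$ stands for positive constants that may change from line to line.
Integrals and norms are over $\R^N$ unless a domain is shown. Put $2^*:=2N/(N-2)$ and
$$
h(x):=(1+|x|^2)^{-\frac{N-2}{2}},\qquad \rho:=-\Delta h=N(N-2)h^{2^*-1},
\qquad\mbox{so that}\quad h=\Gamma*\rho .
$$
By a \emph{potential} we mean an a.e.\ finite function $s=\Gamma*\sigma$,
where $\sigma$ is a nonzero, nonnegative, sigma-finite Borel measure.
Under the hypothesis of Theorem~\ref{Theorem:1.1}, which is in force from now on,
$g$ and all solutions to \eqref{eq:P} are potentials.
Since $|x-y|^2\le(1+|x|^2)(1+|y|^2)$, we have $\Gamma(x-y)\ge\gamma_Nh(x)h(y)$.
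Together with Tonelli's theorem, this shows that every potential satisfies
\begin{equation}
\label{eq:2.1}
s\ge\gamma_Nm(s)h,\qquad\mbox{where}\quad m(s):=\int\rho s\,dx=\int h\,d\sigma.
\end{equation}
In particular, $0<m(s)<\infty$. Hence $s$ is locally integrable, $\sigma$ is locally finite,
and $-\Delta s=\sigma$ in the sense of distributions.

Let $\mathcal V$ be the set of nonnegative functions that belong to $L^q(\R^N)$ for all $q$ in some neighborhood of $N/2$.
It is closed under sums, positive multiples, and passage to smaller nonnegative measurable functions.

\begin{lemma}
\label{Lemma:2.1}
If $0\le f\in L^r_{c,d}$ for some triple $(r,c,d)$ satisfying \eqref{eq:1.2}, then $\alpha f^{p-1}\in\mathcal V$.
\end{lemma}
{\bf Proof.}
Put $c':=a+(p-1)c>-2$ and $d':=b+(p-1)d<-2$.
By \eqref{eq:1.1}, $\alpha\le C\omega_{a,b}(R)$ in $A(0,R)$.
For $1\le q<r/(p-1)$, H\"older's inequality therefore gives
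$$
\int_{A(0,R)}(\alpha f^{p-1})^q\,dx\le CR^N\omega_{c',d'}(R)^q\quad\mbox{for all $R>0$}.
$$
The sum over $R=2^j$, $j\in{\mathbb Z}$, converges if $N+qc'>0>N+qd'$.
All these conditions on $q$ hold near $q=N/2$.
$\Box$

\begin{lemma}
\label{Lemma:2.2}
Let $V\in\mathcal V$ and let $s$ be a potential. For every $\varepsilon>0$ there is $C_\varepsilon>0$ such that
$\Gamma*(Vs)\le\varepsilon s+C_\varepsilon h$.
\end{lemma}
{\bf Proof.}
Let $V_n$ equal $V$ on the set $\{Vs>n\rho\}$ and $0$ elsewhere.
Then $Vs\le V_ns+n\rho$, and $V_n\to0$ a.e.
Choose $1<q_1<N/2<q_2<\infty$ with $V\in L^{q_1}\cap L^{q_2}$.
The kernel $\Gamma$ lies in $L^{q_2/(q_2-1)}$ on the unit ball and in $L^{q_1/(q_1-1)}$ outside it.
By H\"older's inequality and dominated convergence,
$$
\varepsilon_n:=\sup_{x\in\R^N}(\Gamma*V_n)(x)\le C\left(\|V_n\|_{L^{q_1}}+\|V_n\|_{L^{q_2}}\right)\to0 .
$$
One of $|x-y|$ and $|y-\xi|$ is at least $|x-\xi|/2$, so
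$$
\Gamma(x-y)\Gamma(y-\xi)\le 2^{N-2}\,\Gamma(x-\xi)\left[\Gamma(x-y)+\Gamma(y-\xi)\right].
$$
Writing $s=\Gamma*\sigma$ and integrating against $V_n(y)\,dy\,d\sigma(\xi)$, we get
$\Gamma*(V_ns)\le2^{N-1}\varepsilon_ns$.
Hence $\Gamma*(Vs)\le 2^{N-1}\varepsilon_ns+nh$, and it suffices to take $n$ large.
$\Box$\vspace{5pt}

By Lemma~\ref{Lemma:2.1} we may take $V=\alpha g^{p-1}$, $s=g$, and $\varepsilon=L^{-p}$ in Lemma~\ref{Lemma:2.2}.
Thus, for every $L>0$, there is $B_L>0$ such that
\begin{equation}
\label{eq:2.2}
\Gamma*\left(\alpha(Lg)^p\right)\le g+B_Lh.
\end{equation}

\section{Solutions to problem~\eqref{eq:P}}
We recall the usual monotone iteration and then prove Theorem~\ref{Theorem:1.1}.

\begin{lemma}
\label{Lemma:3.1}
If \eqref{eq:P} has a supersolution, then it has a minimal solution $u^\kappa$,
and $u^\kappa$ lies below every supersolution.
\end{lemma}
{\bf Proof.}
Put $U_0:=\kappa g$ and $U_{j+1}:=\Gamma*(\alpha U_j^p)+\kappa g$.
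By induction, this sequence is nondecreasing and lies below every supersolution.
Its limit is a solution by monotone convergence.
$\Box$\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{Theorem:1.1}.}
\underline{Step 1: small $\kappa$.}
By \eqref{eq:2.1} we have $h\le Cg$, so \eqref{eq:2.2} gives $\Gamma*(\alpha g^p)\le C_0g$ for some $C_0>0$.
If $\kappa$ is so small that $(2\kappa)^pC_0\le\kappa$, then $2\kappa g$ is a supersolution, and hence $u^\kappa\le2\kappa g$.

Let $\kappa^*\in(0,\infty]$ be the supremum of those $\kappa$ for which a solution exists.
A solution for one parameter is a supersolution for all smaller ones.
By Lemma~\ref{Lemma:3.1}, $u^\kappa$ exists for $0<\kappa<\kappa^*$ and is nondecreasing in $\kappa$.
\vspace{3pt}

\noindent
\underline{Step 2: existence at the threshold.}
Let $u$ solve \eqref{eq:P}. By \eqref{eq:2.1},
$$
\infty>m(u)=\int h\alpha u^p\,dx+\kappa\int h\,d\mu
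\ge \gamma_N^p\,m(u)^p\int\alpha h^{p+1}\,dx+\kappa\int h\,d\mu .
$$
The last two integrals are positive and do not depend on $u$ or $\kappa$.
As $p>1$, it follows that $m(u)\le C$ and then that $\kappa\le C$, with $C$ independent of $u$ and $\kappa$.
Thus $\kappa^*<\infty$, and (A1) and (A3) hold.

Fix a strictly increasing sequence of positive numbers $\kappa_n\to\kappa^*$.
The monotone limit of $u^{\kappa_n}$ is finite a.e., because $\int\rho u^{\kappa_n}\,dx\le C$.
By monotone convergence,
\begin{equation}
\label{eq:3.1}
u^{\kappa^*}:=\lim_{n\to\infty}u^{\kappa_n}
\end{equation}
is a solution for the parameter $\kappa^*$.
\vspace{3pt}

\noindent
\underline{Step 3: uniqueness at the threshold.}
Suppose that $u_1$ and $u_2$ are distinct solutions for $\kappa^*$, and put $w:=(u_1+u_2)/2$.
By strict convexity, $f:=\alpha\left[(u_1^p+u_2^p)/2-w^p\right]$ is nonnegative and does not vanish a.e.
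Since $w=\Gamma*(\alpha w^p)+\kappa^*g+\Gamma*f$, inequality~\eqref{eq:2.1} for the potential $\Gamma*f$ gives $\delta>0$ such that
$$
w\ge\Gamma*(\alpha w^p)+\kappa^*g+\delta h.
$$
With $L:=\kappa^*+2$, inequality~\eqref{eq:2.2} can be written as
$$
Lg\ge\Gamma*\left(\alpha(Lg)^p\right)+(\kappa^*+1)g-B_Lh.
$$
Let $t:=\delta/(\delta+B_L)$, and add these two inequalities with the weights $1-t$ and $t$.
The multiples of $h$ cancel. By convexity, $v:=(1-t)w+tLg$ satisfies
$$
v\ge\Gamma*(\alpha v^p)+(\kappa^*+t)g.
$$
Lemma~\ref{Lemma:3.1} now gives a solution for the parameter $\kappa^*+t$, contrary to (A3). This proves (A2).
$\Box$

\section{Stability and a linear estimate}
Let $\D:=\{\psi\in L^{2^*}(\R^N):\nabla\psi\in L^2(\R^N)\}$. We use three textbook facts about this space.
The Sobolev inequality $\|\psi\|_{L^{2^*}}\le C\|\nabla\psi\|_{L^2}$ holds in it.
The subspace $C_c^\infty(\R^N)$ is dense for the norm $\|\nabla\cdot\|_{L^2}$.
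Finally, if $f\in L^{2N/(N+2)}(\R^N)$, then $\Gamma*f\in\D$ and
\begin{equation}
\label{eq:4.1}
\int\nabla(\Gamma*f)\cdot\nabla\psi\,dx=\int f\psi\,dx\quad\mbox{for all $\psi\in\D$}.
\end{equation}
Stability follows from the classical Allegretto--Piepenbrink argument.

\begin{lemma}
\label{Lemma:4.1}
For all $\psi\in\D$,
$$
p\int\alpha(u^{\kappa^*})^{p-1}\psi^2\,dx\le\int|\nabla\psi|^2\,dx.
$$
\end{lemma}
{\bf Proof.}
With $\kappa_n$ as in \eqref{eq:3.1}, the function $\phi:=u^{\kappa^*}-u^{\kappa_n}$ is a potential, hence positive.
By convexity,
$$
-\Delta\phi=\alpha\left[(u^{\kappa^*})^p-(u^{\kappa_n})^p\right]+(\kappa^*-\kappa_n)\mu
\ge p\alpha(u^{\kappa_n})^{p-1}\phi=:f .
$$
In particular, $f$ is locally integrable.
The standard mollifications satisfy $\phi_\varepsilon>0$ and $-\Delta\phi_\varepsilon\ge f_\varepsilon\ge0$.
Therefore, for $\psi\in C_c^\infty(\R^N)$,
$$
\int\frac{f_\varepsilon}{\phi_\varepsilon}\psi^2\,dx
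\le\int\nabla\phi_\varepsilon\cdot\nabla\frac{\psi^2}{\phi_\varepsilon}\,dx
=\int\left(|\nabla\psi|^2-\Big|\nabla\psi-\frac{\psi}{\phi_\varepsilon}\nabla\phi_\varepsilon\Big|^2\right)dx
\le\int|\nabla\psi|^2\,dx .
$$
Let $\varepsilon\to0$, then let $n\to\infty$, and then pass to $\psi\in\D$ by density, using Fatou's lemma each time.
$\Box$

\begin{lemma}
\label{Lemma:4.2}
Let $\nu\ge1$ and $0<\beta<(2\nu-1)/\nu^2$. Let $W\ge0$ be a measurable function such that
$$
\int W\psi^2\,dx\le\beta\int|\nabla\psi|^2\,dx\quad\mbox{for all $\psi\in\D$}.
$$
Then there is a function $z\ge h$ with
$$
z=h+\Gamma*(Wz),\qquad h^{1-\nu}z^\nu\in L^{2^*}(\R^N).
$$
\end{lemma}
{\bf Proof.}
Put $z_0:=h$ and, for $j\ge1$,
$$
f_j:=\min\{Wz_{j-1},\,j\rho\},\qquad z_j:=h+\Gamma*f_j=\Gamma*(\rho+f_j).
$$
Both sequences are nondecreasing, by induction. Since $\rho\in L^{2N/(N+2)}$, we have $h,z_j\in\D$.

Fix $j\ge1$ and let $v:=z_j/h$. Then $1\le v\le j+1$ and $h\nabla v=\nabla z_j-v\nabla h\in L^2$.
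Hence $hv^k\in\D$ for every $k>0$.
For $\psi:=hv^\nu=h^{1-\nu}z_j^\nu$, the product rule gives
\begin{align*}
|\nabla\psi|^2&=\nu^2h^2v^{2\nu-2}|\nabla v|^2+\nabla h\cdot\nabla(hv^{2\nu}),\\
\nabla z_j\cdot\nabla(hv^{2\nu-1})&=(2\nu-1)h^2v^{2\nu-2}|\nabla v|^2+\nabla h\cdot\nabla(hv^{2\nu}).
\end{align*}
By \eqref{eq:4.1}, the common last term has integral $\int\rho hv^{2\nu}\,dx\ge0$.
Using $(2\nu-1)/\nu^2\le1$, then \eqref{eq:4.1} and $f_j\le Wz_j=Whv$, we obtain
$$
\frac{2\nu-1}{\nu^2}\int|\nabla\psi|^2\,dx
\le\int\nabla z_j\cdot\nabla(hv^{2\nu-1})\,dx
\le\int\rho hv^{2\nu-1}\,dx+\int W\psi^2\,dx .
$$
The last integral is at most $\beta\|\nabla\psi\|_{L^2}^2$ and can be absorbed on the left.
The Sobolev inequality and H\"older's inequality for the finite measure $h^{2^*}dx$ then yield
$$
\|\psi\|_{L^{2^*}}^2\le C\int v^{2\nu-1}h^{2^*}\,dx
\le C\left(\int v^{2^*\nu}h^{2^*}\,dx\right)^{\frac{2\nu-1}{2^*\nu}}
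=C\|\psi\|_{L^{2^*}}^{2-\frac1\nu},
$$
with $C$ independent of $j$. Thus $h^{1-\nu}z_j^\nu$ is bounded in $L^{2^*}$.
Let $z:=\lim_{j\to\infty}z_j$. Since $f_j$ increases to $Wz$, both assertions follow by monotone convergence.
$\Box$

\section{Proof of Theorem~\ref{Theorem:1.2}}
Condition~\eqref{eq:1.3} enters only through the choice of $\nu$.

\begin{lemma}
\label{Lemma:5.1}
Under \eqref{eq:1.3}, there is $\nu>1$ such that, with $\tau:=(N-2)/(2\nu)$,
\begin{equation}
\label{eq:5.1}
\frac1p<\frac{2\nu-1}{\nu^2},\qquad (p-1)\tau<a_-+2,\qquad (p-1)(N-2-\tau)>b+2.
\end{equation}
\end{lemma}
{\bf Proof.}
Regard $p\in(1,\infty)$ as a variable for the moment, and put
$$
t:=\sqrt{1-\frac1p},\qquad \tau_\pm:=\frac{N-2}{2}(1\pm t),\qquad
F_\pm(p):=(p-1)\tau_\pm=\frac{N-2}{2}\,\frac{t^2}{1\mp t}.
$$
Then $F_+$ and $F_-$ are increasing bijections from $(1,\infty)$ onto $(0,\infty)$ and $(0,(N-2)/4)$, respectively.
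To invert them, fix a sign and suppose that $F_\pm(p)=\eta+2$, that is, $p\tau_\pm=\tau_\pm+\eta+2$.
The identity $4p\tau_\pm(N-2-\tau_\pm)=(N-2)^2$ then becomes
$$
\left(2\tau_\pm-(N-\eta-4)\right)^2=(\eta+2)(2N+\eta-2).
$$
The number being squared equals $F_\pm(p)\pm(N-2)t$. It has the sign $\pm$, since $F_+(p)>0$ and $F_-(p)<(N-2)t$.
Hence $2\tau_\pm=D_\pm(\eta)$ and $p=1+2(\eta+2)/D_\pm(\eta)$.
This shows that $p_*(\eta)=F_+^{-1}(\eta+2)$ for $\eta>-2$,
and that $p^*(\eta)=F_-^{-1}(\eta+2)$ if in addition $\eta+2<(N-2)/4$, that is, $N>10+4\eta$.

Consequently, \eqref{eq:1.3} implies
$$
(p-1)\tau_-<a_-+2,\qquad (p-1)(N-2-\tau_-)=(p-1)\tau_+>b+2.
$$
Here the first inequality is automatic if $N\le10+4a_-$, and the second if $b\le-2$.
Choose $\nu>1$ with $1-1/\nu$ slightly smaller than $t$.
Then $\tau$ is close to $\tau_-$, which gives the last two inequalities in \eqref{eq:5.1}.
The first holds because $(2\nu-1)/\nu^2=1-(1-1/\nu)^2>1-t^2=1/p$.
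$\Box$\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{Theorem:1.2}.}
Write $u:=u^{\kappa^*}$. Take $\nu$ and $\tau$ from Lemma~\ref{Lemma:5.1},
and choose $\lambda>1$ with $\lambda/p<(2\nu-1)/\nu^2$.
By Lemma~\ref{Lemma:4.1}, we may apply Lemma~\ref{Lemma:4.2} with $W:=\lambda\alpha u^{p-1}$ and $\beta:=\lambda/p$.
Let $z$ be the resulting function.
\vspace{3pt}

\noindent
\underline{Step 1: $\alpha z^{p-1}\in\mathcal V$.}
Since $2^*\nu=N/\tau$ and $(N-2)(1-1/\nu)=N-2-2\tau$, the property $h^{1-\nu}z^\nu\in L^{2^*}$ means that
$(1+|x|)^{N-2-2\tau}z\in L^{N/\tau}(\R^N)$. Therefore
$$
\|z\|_{L^{N/\tau}(A(0,R))}\le C(1+R)^{2\tau+2-N}\le CR^\tau\omega_{-\tau,\,\tau+2-N}(R)\quad\mbox{for all $R>0$},
$$
that is, $z\in L^{N/\tau}_{-\tau,\,\tau+2-N}$.
By \eqref{eq:5.1}, the triple $(N/\tau,-\tau,\tau+2-N)$ satisfies \eqref{eq:1.2}.
The claim follows from Lemma~\ref{Lemma:2.1}.
\vspace{3pt}

\noindent
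\underline{Step 2: $u\le C(g+z)$.}
Let $L:=\lambda(\kappa^*+1)/(\lambda-1)$, let $B:=B_L$ be as in \eqref{eq:2.2}, and put
$$
w:=\min\{u,\ (\kappa^*+1)g+Bz\}.
$$
The second entry is the convex combination of $Lg$ and $\lambda Bz$ with the weights $1-1/\lambda$ and $1/\lambda$.
So at each point either $w\le Lg$ or $w\le\lambda Bz$. As also $w\le u$, we have in both cases
$$
\alpha w^p\le\alpha(Lg)^p+BWz .
$$
By \eqref{eq:2.2} and the equation for $z$,
$$
\Gamma*(\alpha w^p)+\kappa^*g\le g+Bh+B(z-h)+\kappa^*g=(\kappa^*+1)g+Bz .
$$
The left-hand side is also at most $u$, because $w\le u$.
Hence $w$ is a supersolution for the parameter $\kappa^*$, and Lemma~\ref{Lemma:3.1} gives $u\le w\le(\kappa^*+1)g+Bz$.
\vspace{3pt}

\noindent
\underline{Step 3: conclusion.}
By Step~2, $\alpha u^{p-1}\le C(\alpha g^{p-1}+\alpha z^{p-1})$.
Thus $\alpha u^{p-1}\in\mathcal V$ by Lemma~\ref{Lemma:2.1} and Step~1.
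Lemma~\ref{Lemma:2.2} with $V=\alpha u^{p-1}$, $s=u$, and $\varepsilon=1/2$ gives
$$
u=\Gamma*(\alpha u^p)+\kappa^*g\le\frac12u+Ch+\kappa^*g .
$$
Since $u$ is finite a.e.\ and $h\le Cg$, we conclude that $u\le Cg$.
For $0<\kappa\le\kappa^*$, the function $(\kappa/\kappa^*)u$ is a supersolution to \eqref{eq:P}.
Hence $\kappa g\le u^\kappa\le(\kappa/\kappa^*)u\le C\kappa g$, which is \eqref{eq:1.4}.
$\Box$\vspace{5pt}

\noindent
{\bf Proof of Corollary~\ref{Corollary:1.1}.}
The hypotheses give $g\in L^r_{-N/r,\,\theta}$, and the triple $(r,-N/r,\theta)$ satisfies \eqref{eq:1.2} with $a=b=0$.
So Theorems~\ref{Theorem:1.1} and \ref{Theorem:1.2} apply.
$\Box$

\end{document}
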